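\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\essinf}{\operatorname*{ess\,inf}}

\begin{document}

\title[Poisson boundaries of leaves]{Poisson boundaries of leaves and the circle at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the Poisson boundaries of different leaves of a foliation. If the foliation is transversely conformal, has no invariant measure and has a Hausdorff groupoid, the boundaries of two leaves passing at distance $d$ are naturally isomorphic outside sets of measure $O(d^\theta)$. For a minimal $\R$-covered foliation of a closed hyperbolic $3$-manifold, we find the Lebesgue decomposition of Thurston's identification of the circles at infinity: it preserves the harmonic measure class on the directions where the two leaves converge, and is singular on the others. In these settings, this answers two questions of Deroin and Kleptsyn. We also prove a spectral gap for the leafwise diffusion.
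\end{abstract}

\maketitle

\section{Introduction}

The behaviour at infinity of a Brownian path on a Riemannian manifold is recorded by a measure space, the Poisson boundary. After the work of Garnett~\cite{Ga} and Kaimanovich~\cite{Kai}, it is natural to attach this space to every leaf of a foliation and to ask how it depends on the leaf. For a suspension with the metric lifted from the base there is nothing to ask, since all the leaves have the same universal cover. In general, two leaves which are close somewhere separate elsewhere, and their geometries are different.

Deroin and Kleptsyn~\cite{DK} proved that in a transversely conformal foliation without invariant measure, nearby leaves converge exponentially along most Brownian paths. At the end of \cite[\S 2.2]{DK} they raised two questions.
\begin{enumerate}
\item Can one identify large parts of the Poisson boundaries of two leaves, corresponding to the directions in which they converge?
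\item For foliations of $3$-manifolds by hyperbolic surfaces, does Thurston's topological identification of the circles at infinity respect their structure of Poisson boundaries?
\end{enumerate}

We answer the first question positively under a separation hypothesis, which holds automatically when the leaves are surfaces. The answer to the second is negative in general. On hyperbolic manifolds we determine exactly the part of the circle on which it is positive.

\subsection{Presentation of the results}
Let $\F$ be a foliation of a closed manifold $M$, with a Riemannian metric $g$ on its leaves. We always suppose that, in foliation boxes, the changes of coordinates and the coefficients of $g$ are smooth along the leaves, and that they are of class $C^1$ in all the variables together with their leafwise derivatives. We embed $M$ in some $\R^N$ by a map of the same regularity. For a small fixed $\varepsilon_0>0$, the set
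\[ \Sigma_x=\{y\in M:\ |y-x|<\varepsilon_0,\ \ y-x\perp T_x\F\} \]
is a transversal through $x$. We write $\Delta$ for the leafwise Laplacian and $D^t$ for its heat semigroup. The law of the associated Brownian path $\gamma$ starting at $x$ is $W_x$, and $\E_x$ is the expectation.

We use the following result of \cite[Theorems 1.1 and B]{DK}. \emph{If $\F$ is transversely conformal and has no transversely invariant measure, it has finitely many ergodic harmonic measures, and their Lyapunov exponents are negative. For every continuous function $f$, the functions $D^tf$ converge uniformly to a function $\Pi f$.} In codimension one, conformality is no restriction.

Let $L$ be a connected complete manifold of bounded geometry. Its Poisson boundary $\partial L$ is a standard measure space with a family of equivalent probability measures $\nu_p$, $p\in L$. Almost every Brownian path has an endpoint $\gamma_\infty\in\partial L$, whose law under $W_p$ is $\nu_p$, and the shift invariant events are those of the form $\{\gamma_\infty\in A\}$. The bounded harmonic functions are the integrals $u(p)=\int\hat u\,d\nu_p$ with $\hat u\in L^\infty(\partial L)$, and $u(\gamma(t))\to\hat u(\gamma_\infty)$ almost surely. By an \emph{isomorphism} between measurable subsets of two such boundaries we mean a bimeasurable bijection, defined modulo null sets, which preserves the measure class.

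Let $L_x$ denote the universal cover of the leaf through $x$, for all $x$, or else its holonomy cover, for all $x$. Call a leafwise loop \emph{trivial} if it lifts to a loop in the chosen cover. The separation hypothesis says that the corresponding groupoid is Hausdorff:
\begin{equation*}\tag{H}
\text{a uniform limit of trivial loops is trivial.}
\end{equation*}
For universal covers, (H) holds if the leaves are $\pi_1$-injective. It also holds if the leaves are surfaces and there is no invariant measure. Indeed, by Candel's theorem~\cite{Can} they then carry a continuous family of hyperbolic metrics, and loops can be lifted continuously by the exponential maps. For holonomy covers, (H) holds if the holonomy maps have the unique continuation property, for instance if they are holomorphic or M\"obius.

\begin{theorem}[Main Theorem]\label{t:main}
Let $\F$ be a transversely conformal foliation of a closed manifold, without transversely invariant measure. There are positive constants $\theta,c,C,d_0$ with the following properties.

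Suppose {\rm (H)}, and let $y\in\Sigma_x$ with $0<d=|x-y|\le d_0$. Projection along the transversals defines a diffeomorphism $\Phi$ from an open neighborhood $\Omega$ of $x$ in $L_x$ onto an open neighborhood of $y$ in $L_y$. There are sets $A\subset\partial L_x$ and $A'\subset\partial L_y$ such that:
\begin{itemize}
\item \textbf{Convergence.} Almost every Brownian path $\gamma$ ending in $A$ eventually stays in $\Omega$, and the distance in $M$ between $\gamma(t)$ and $\Phi(\gamma(t))$ tends to $0$ exponentially.
\item \textbf{Identification.} There is a unique isomorphism $\Phi_\infty:A\to A'$ such that, for every bounded harmonic function $u$ on $L_y$ and almost every $\gamma$ ending in $A$,
\begin{equation}\label{e:ident}
\lim_{t\to\infty}u(\Phi(\gamma(t)))=\hat u(\Phi_\infty(\gamma_\infty)).
\end{equation}
\item \textbf{Comparison.} One has $\nu_x(A)\ge 1-Cd^\theta$ and, in total variation,
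\[ \|(\Phi_\infty)_*(\nu_x|_A)-\nu_y\|\le Cd^\theta . \]
\end{itemize}
Whether or not {\rm (H)} holds, one has:
\begin{itemize}
\item \textbf{Spectral gap.} For every $\theta$-H\"older function $f$ on $M$ and every $t\ge1$,
\[ \|D^tf-\Pi f\|_{C^\theta}\le Ce^{-ct}\|f\|_{C^\theta}. \]
\end{itemize}
\end{theorem}

Now let $M$ be a closed oriented hyperbolic $3$-manifold, and $\F$ a cooriented foliation by surfaces. Suppose that $\F$ is minimal and $\R$-covered, which means that the space of leaves in the universal cover $\tM$ is a line. Every leaf $L$ of $\tM$ is conformally a disc~\cite{Can}. Hence $\partial L$ is its circle at infinity, with the Lebesgue class. Thurston, Calegari and Fenley~\cite{Th,Cal,Fe} constructed canonical homeomorphisms
\[ \tau_{L,L'}:\partial L\to\partial L'. \]
Let $C(L,L')\subset\partial L$ be the set of \emph{contracting directions}: the endpoints of those hyperbolic geodesic rays of $L$ along which the distance to $L'$ tends to $0$.

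\begin{theorem}\label{t:circle}
In this setting, for every leafwise metric $g$ and any two distinct leaves $L,L'$ of $\tM$:
\begin{itemize}
\item \textbf{Regular part.} The map $\tau_{L,L'}$ induces an isomorphism from $C(L,L')$ to $C(L',L)$.
\item \textbf{Singular part.} The derivative of $\tau_{L,L'}$ vanishes almost everywhere outside $C(L,L')$. Thus a subset of full measure of $\partial L\setminus C(L,L')$ is sent to a null set.
\end{itemize}
\end{theorem}

Recall that $\F$ is \emph{uniform} if any two leaves of $\tM$ are at finite Hausdorff distance. This property, like the existence of an invariant measure, can be read from the regularity of the identifications.

\begin{corollary}\label{c:types}
In the same setting:
\begin{enumerate}
\item $\F$ has a transversely invariant measure if and only if all the maps $\tau_{L,L'}$ with $L\ne L'$ are singular;
\item $\F$ is uniform if and only if at least one of these maps is singular;
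\item if $\F$ is not uniform, the regular part of every $\tau_{L,L'}$ has positive measure in every arc.
\end{enumerate}
\end{corollary}

\subsection{Organization of the proof}
The identification comes from a statement about two Riemannian manifolds, in which no dynamics is involved.

\begin{definition}
Let $(L,g)$ and $(L',g')$ be connected complete manifolds of bounded geometry. An \emph{overlap} between them consists of two functions $\rho:L\to(0,1]$ and $\rho':L'\to(0,1]$ with Lipschitz logarithms, and of a diffeomorphism
\[ \Phi:\Omega=\{\rho<1\}\longrightarrow\Omega'=\{\rho'<1\} \]
such that $\rho'\circ\Phi=\rho$ and, for some constant $C$,
\[ \tfrac12g\le\Phi^*g'\le2g,\qquad |\Phi^*g'-g|+|\nabla(\Phi^*g')|\le C\rho . \]
\end{definition}

Given an overlap, set
\[ I_t=\int_0^t\rho(\gamma(s))\,ds,\qquad \varphi(p)=\E_p\big(1-e^{-I_\infty}\big). \]
The event $\{I_\infty<\infty\}$ is shift invariant, so it defines a set $A\subset\partial L$. We define $\varphi'$ and $A'\subset\partial L'$ in the same way.

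\begin{main}\label{t:A}
For every overlap there is a unique isomorphism $\Phi_\infty:A\to A'$ satisfying \eqref{e:ident} for all bounded harmonic functions $u$ on $L'$. For $p\in\Omega$,
\[ \nu_p(A)\ge1-\varphi(p),\qquad \|(\Phi_\infty)_*(\nu_p|_A)-\nu_{\Phi(p)}\|\le C\varphi(p), \]
where $C$ depends only on the constants of the overlap and on the bounds of the geometry.
\end{main}

The closest earlier result is the similarity lemma of \cite[\S2.2]{DK}, which compares discretized Brownian paths on two leaves. That small perturbations near the boundary preserve harmonic measure is a classical theme for elliptic operators; see Dahlberg~\cite{Da}, Fefferman--Kenig--Pipher~\cite{FKP} and Ancona~\cite{An}. Here the two manifolds are compared only on an open set, and nothing is assumed about its shape. The proof, in Section~\ref{s:overlap}, rests on the fact that $\varphi$ remains superharmonic for the second metric wherever it is small.

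To estimate $\varphi$ we need a contraction in the mean. Let $K\subset\Sigma_x$ be compact, and let $\gamma$ be a leafwise path starting at $x$. The holonomy carries $K$ to a set $K_t\subset\Sigma_{\gamma(t)}$, as long as
\[ r_t=\max\{|z-\gamma(t)|:\ z\in K_t\} \]
stays smaller than $\varepsilon_0$.

\begin{main}\label{t:B}
Let $\F$ be transversely conformal, without transversely invariant measure. There are $\theta\in(0,1)$, $\delta\in(0,\varepsilon_0)$ and $c,C>0$ such that, if $r_0<\delta$ and $\sigma=\inf\{t:r_t\ge\delta\}$, then
\[ \E_x\big(r_t^\theta;\ \sigma>t\big)\le Ce^{-ct}r_0^\theta,\qquad W_x(\sigma<\infty)\le Cr_0^\theta . \]
\end{main}

We prove this in Section~\ref{s:contraction} and deduce the Main Theorem. The use of a small moment goes back to Le Page~\cite{LP}, and the passage to a spectral gap to Ionescu Tulcea and Marinescu~\cite{IM}. A spectral gap for the stable foliation of a geodesic flow in negative curvature was obtained by Ledrappier~\cite{Le}.

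The singular part of Theorem~\ref{t:circle} is a rigidity statement, proved in Section~\ref{s:circle}.

\begin{main}\label{t:C}
In the setting of Theorem~\ref{t:circle}, suppose that $\tau_{L,L'}$ has a finite nonzero derivative at $\xi$. Then for every $\varepsilon>0$ there is a sequence in $L$ which tends to $\xi$ nontangentially and stays within distance $\varepsilon$ of $L'$.
\end{main}

We magnify near a point of differentiability, as in Mostow's rigidity theorem on the line~\cite{Mo,Ag}, which is the model case of a fibration over the circle. The cocompact surface group of that case is replaced by the minimality of $\F$ and the transverse laminations of Calegari and Fenley.

\subsection{What is not proved}
We do not know whether (H) can be removed from the Main Theorem. For non-uniform foliations, Theorem~\ref{t:circle} reduces the second question to deciding whether $C(L,L')$ has full measure, and we do not decide this in general. Finally, our results do not bear on the conjecture of Ghys~\cite{Gh}, recalled in~\cite{DK}, about transversely conformal foliations with a diffuse invariant measure.

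\section{Overlapping manifolds}\label{s:overlap}

In this section we fix an overlap and prove Theorem~\ref{t:A}. The letter $C$ stands for various constants, depending only on the data listed in that theorem. The inverse of an overlap is an overlap, so every statement holds with $L$ and $L'$ exchanged. The Levi-Civita connections of $g$ and $\Phi^*g'$ differ by $O(\rho)$. Hence, for a function $f$ of class $C^2$ on $\Omega'$,
\begin{equation}\label{e:laplace}
|\Delta(f\circ\Phi)-(\Delta'f)\circ\Phi|\le C\rho\cdot\big(|\nabla f|+|\nabla^2f|\big)\circ\Phi .
\end{equation}

\subsection{A common superharmonic function}

\begin{lemma}\label{l:phi}
The function $\varphi$ is of class $C^2$, and
\[ \Delta\varphi=-\rho(1-\varphi),\qquad \rho\le C\varphi,\qquad |\nabla\varphi|+|\nabla^2\varphi|\le C\varphi . \]
Almost surely, $\varphi(\gamma(t))$ tends to $0$ if $\gamma_\infty\in A$, and to $1$ otherwise.
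\end{lemma}

\begin{proof}
By the Feynman--Kac formula, $w=1-\varphi$ solves $\Delta w=\rho w$. Since $\rho$ is Lipschitz, $w$ is of class $C^2$, with bounded gradient.

With a probability bounded from below, a path from $p$ stays in the unit ball around $p$ until time $1$. On this event $I_\infty\ge\rho(p)/C$. This gives $\rho\le C\varphi$.

Consequently $\varphi$ is a positive solution of $\Delta\varphi+V\varphi=0$, where $V=\rho w/\varphi$ is bounded. By Harnack's inequality, $\varphi\le C\varphi(p)$ on a ball of fixed radius around $p$. On that ball, the Lipschitz norm of $\rho w$ is at most $C\rho(p)\le C\varphi(p)$. Schauder's estimate now bounds the first two derivatives of $\varphi$ at $p$.

Finally, $\varphi(\gamma(t))$ is the conditional expectation of
\[ 1-\exp\Big(-\int_t^\infty\rho(\gamma(s))\,ds\Big) \]
given the path up to time $t$. These variables are bounded and tend to the indicator function of $\{I_\infty=\infty\}$. The last assertion follows from the dominated form of the martingale convergence theorem.
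\end{proof}

In particular, $\rho(\gamma(t))\to0$ along almost every path ending in $A$, and such a path eventually stays in $\Omega$.

\begin{lemma}\label{l:compare}
On $\Omega$ one has $\varphi/C\le\varphi'\circ\Phi\le C\varphi$.
\end{lemma}

\begin{proof}
By symmetry it is enough to prove the second inequality. Choose $\eta>0$ so small that $U=\{\varphi<\eta\}$ is contained in $\{\rho\le1/2\}$. The closure of $U'=\Phi(U)$ then lies in $\{\rho'\le1/2\}\subset\Omega'$. The function $\psi=\varphi\circ\Phi^{-1}$ equals $\eta$ on the frontier of $U'$. By Lemma~\ref{l:phi}, and by \eqref{e:laplace} for the inverse overlap, we have on $U'$
\[ \Delta'\psi\le-\rho'(1-\eta)+C\rho'\eta\le-\rho'/2, \]
provided $\eta$ is small enough.

Let $p\in U$, and run the Brownian motion $\gamma'$ of $L'$ from $\Phi(p)$ until the time $\sigma$ at which it leaves $U'$. By Dynkin's formula,
\[ \eta\,W_{\Phi(p)}(\sigma<\infty)+\frac12\,\E_{\Phi(p)}\int_0^\sigma\rho'(\gamma'(s))\,ds\le\varphi(p). \]
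On the other hand,
\[ \varphi'(\Phi(p))\le W_{\Phi(p)}(\sigma<\infty)+\E_{\Phi(p)}\int_0^\sigma\rho'(\gamma'(s))\,ds . \]
This proves the inequality on $U$. Outside $U$ it is clear, since $\varphi'\le1$.
\end{proof}

If $A$ is null then $\varphi\equiv1$. Otherwise $\inf\varphi=0$, and the points where $\varphi$ is small lie in $\Omega$. So $A$ is null if and only if $A'$ is null, and in that case Theorem~\ref{t:A} is trivial. From now on we suppose that both have positive measure.

\subsection{Almost harmonic functions}
Let $\mathcal V$ be the space of bounded $C^2$ functions $f$ on $L$, with bounded first and second derivatives, such that
\[ \|f\|_{\mathcal V}:=\sup|f|+\sup\frac{|\Delta f|}{\rho}<\infty . \]
It contains the bounded harmonic functions.

\begin{lemma}\label{l:limit}
For $f\in\mathcal V$, the limit $\ell(f)=\lim f(\gamma(t))$ exists for almost every path ending in $A$. The resulting map $\ell:\mathcal V\to L^\infty(A)$ is onto, and
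\begin{gather}
\Big|f(p)-\int_A\ell(f)\,d\nu_p\Big|\le2\|f\|_{\mathcal V}\,\varphi(p),\label{e:poisson}\\
\essinf_A\ell(f)=\lim_{s\to0}\ \inf\{f(p):\ \varphi(p)<s\}.\label{e:inf}
\end{gather}
\end{lemma}

\begin{proof}
By It\^o's formula, the process
\[ f(\gamma(t))e^{-I_t}-\int_0^t(\Delta f-\rho f)(\gamma(s))\,e^{-I_s}\,ds \]
is a local martingale. The integral converges absolutely and is bounded by $\|f\|_{\mathcal V}(1-e^{-I_\infty})$. The process is therefore a bounded martingale, and it converges. So $f(\gamma(t))$ converges on $\{I_\infty<\infty\}$. Its limit is shift invariant, hence is a function on $A$. Taking expectations, we get
\[ \big|f(p)-\E_p\big(\ell(f)e^{-I_\infty};\ I_\infty<\infty\big)\big|\le\|f\|_{\mathcal V}\,\varphi(p). \]
Removing the factor $e^{-I_\infty}$ changes the expectation by at most $\sup|f|\cdot\varphi(p)$, which proves \eqref{e:poisson}. Harmonic functions show that $\ell$ is onto.

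In \eqref{e:inf}, the left side is at least the right side because $\varphi(\gamma(t))\to0$ along paths ending in $A$. The opposite inequality follows from \eqref{e:poisson} and from $\nu_p(A)\ge1-\varphi(p)$, which is immediate from the definition of $\varphi$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:A}}
Define $\mathcal V'$ and $\ell'$ on $L'$ in the same way. Since $\log\rho$ is Lipschitz and the geometry is bounded, there is a smooth function $\chi:L\to[0,1]$, bounded in $C^2$, which equals $1$ on $\{\rho\le1/4\}$ and is supported in $\{\rho\le1/2\}$. For $f\in\mathcal V'$ put
\[ Tf=\chi\cdot(f\circ\Phi), \]
extended by $0$. This function is bounded in $C^2$. Its Laplacian is $O(\rho)$: on $\{\rho<1/4\}$ by \eqref{e:laplace}, and elsewhere because it is bounded. So $Tf\in\mathcal V$. Define $T':\mathcal V\to\mathcal V'$ symmetrically.

Where $\varphi$ is small enough, $Tf=f\circ\Phi$. By Lemma~\ref{l:compare} and \eqref{e:inf},
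\[ \essinf_A\ell(Tf)=\essinf_{A'}\ell'(f)\qquad(f\in\mathcal V'). \]
Applying this to $f$ and $-f$, we see that $J(\ell'(f))=\ell(Tf)$ defines an injective linear map $J:L^\infty(A')\to L^\infty(A)$. It satisfies $J1=1$, and $Jh\ge0$ if and only if $h\ge0$. It is onto, since for $f\in\mathcal V$ the functions $TT'f$ and $f$ agree where $\varphi$ is small.

Indicator functions are the extreme points of the set $\{0\le h\le1\}$. So $J$ restricts to an order isomorphism between the measure algebras of $A'$ and $A$. As the spaces are standard, von Neumann's theorem on point realizations gives an isomorphism $\Phi_\infty:A\to A'$, unique modulo null sets, such that $Jh=h\circ\Phi_\infty$. For a bounded harmonic function $u$ on $L'$, the identity $\ell(Tu)=J(\hat u|_{A'})$ is \eqref{e:ident}. Conversely \eqref{e:ident} determines $J$, whence uniqueness.

If $|\hat u|\le1$, elliptic estimates give $\|Tu\|_{\mathcal V}\le C$. When $\rho(p)\le1/4$, the inequality \eqref{e:poisson} for $Tu$ reads
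\[ \Big|\int\hat u\,d\nu_{\Phi(p)}-\int_A\hat u\circ\Phi_\infty\,d\nu_p\Big|\le C\varphi(p). \]
This is the required bound in total variation. When $\rho(p)>1/4$ the bound is trivial, because $\varphi(p)$ is then bounded from below. \qed

\section{Contraction in the mean}\label{s:contraction}

In this section $\F$ is transversely conformal and has no transversely invariant measure. Two standard local facts, Lemmas~\ref{l:plaques} and~\ref{l:steps}, are proved in the Appendix.

\subsection{Proof of Theorem~\ref{t:B}}
Let $h_t$ be the germ of holonomy from $\Sigma_x$ to $\Sigma_{\gamma(t)}$ along $\gamma$. Choose a transverse metric $|\cdot|$ in the conformal class, smooth along the leaves. If $v$ is a nonzero normal vector field along a plaque, invariant by holonomy, then $\lambda=\Delta\log|v|$ does not depend on $v$. It is a continuous function on $M$, whose integral against an ergodic harmonic measure is the Lyapunov exponent \cite[\S3.1]{DK}. By Dynkin's formula,
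\[ \frac1t\,\E_x\log|Dh_t|=\frac1t\int_0^tD^s\lambda(x)\,ds . \]
If $t_n\to\infty$ and $x_n\in M$, every limit of the measures $t_n^{-1}\int_0^{t_n}D^s_*\delta_{x_n}\,ds$ is harmonic. It is thus a convex combination of finitely many fixed measures with negative exponent. So for large $t$ the expression above is bounded by a negative constant, uniformly in $x$.

Let $\|Dh_t\|$ be the norm of the derivative at $x$ for the Euclidean metrics of the transversals. Its ratio to $|Dh_t|$ is bounded. We can therefore fix $T$ such that
\[ \E_x\log\|Dh_T\|\le-1\qquad\text{for all }x\in M. \]

Let $N$ be the number of small balls crossed by $\gamma$ before time $T$, as defined in Lemma~\ref{l:steps}. All its exponential moments are bounded uniformly in $x$. By Lemma~\ref{l:plaques},
\begin{equation}\label{e:steps}
\big|\log\|Dh_T\|\big|\le C_1N,\qquad r_t\le e^{C_1N}r_0\quad\text{for }t\le\min(T,\sigma).
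\end{equation}
Using $e^s\le1+s+s^2e^{|s|}$, we find $\theta\in(0,1)$ such that
\[ \E_x\|Dh_T\|^\theta\le1-\theta+C\theta^2\le1-\theta/2 . \]
Choose $n_0$ such that $\E_x(e^{C_1N};\ N>n_0)\le\theta/8$ for all $x$, and $\eta>0$ such that $\eta^\theta\le\theta/8$. When $N\le n_0$, the map $h_T$ is, in transverse coordinates, a composition of a bounded number of changes of charts. These are uniformly $C^1$. Hence, if $\delta$ is small enough,
\[ r_T\le(\|Dh_T\|+\eta)\,r_0\qquad\text{on }\{N\le n_0,\ \sigma>T\}. \]
Altogether, $\E_x(r_T^\theta;\ \sigma>T)\le(1-\theta/4)r_0^\theta$. This holds for all $x$ and $K$ with $r_0<\delta$. So the Markov property gives
\[ \E_x\big(r_{nT}^\theta;\ \sigma>nT\big)\le(1-\theta/4)^n\,r_0^\theta . \]
Combining this with \eqref{e:steps}, we obtain
\begin{equation}\label{e:sup}
\E_x\Big(\sup_{nT\le t\le\min((n+1)T,\sigma)}r_t^\theta;\ \sigma>nT\Big)\le C(1-\theta/4)^n\,r_0^\theta .
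\end{equation}
The first inequality of the theorem follows. If $nT<\sigma\le(n+1)T$, the supremum in \eqref{e:sup} equals $\delta^\theta$. Summing over $n$ gives the second inequality. \qed

\subsection{The overlap of two nearby leaves}\label{ss:overlap}
Suppose (H), and let $y\in\Sigma_x$ with $0<d=|x-y|\le d_0$. If $d_0$ is small, there is an arc $K\subset\Sigma_x$ from $x$ to $y$ which stays within distance $2d<\delta$ of $x$. Call a finite leafwise path $\gamma$ from $x$ \emph{admissible} if $K$ can be carried along all of it. Every $z\in K$ then describes a path $\gamma_z$, and $\gamma_x=\gamma$. We write $[\gamma_z]$ for the point of $L_z$ which it defines.

\begin{lemma}\label{l:univalent}
For admissible paths $\alpha$ and $\beta$, one has $[\alpha]=[\beta]$ if and only if $[\alpha_y]=[\beta_y]$. In that case $\alpha$ and $\beta$ carry $K$ to the same set.
\end{lemma}

\begin{proof}
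If either equality holds, the endpoints of all the paths $\alpha_z,\beta_z$ lie in a set of diameter at most $4\varepsilon_0$, hence in one foliation box. Let $K'$ be the set of $z\in K$ for which $\alpha_z$ and $\beta_z$ end in the same plaque, and form a trivial loop when their endpoints are joined in that plaque. A trivial loop has trivial holonomy, and its copies in the nearby leaves are trivial. So $K'$ is open in $K$. It is closed by (H), and it contains $x$ or $y$. Hence $K'=K$.

Thus $\alpha,\beta$ end in one plaque $P$, and $\alpha_y,\beta_y$ end in one plaque $P'$. The projection from $P$ to $P'$ along the transversals is injective on small balls, by Lemma~\ref{l:plaques}. So the first two endpoints coincide if and only if the last two do. The lemma follows.
\end{proof}

Let $\Omega\subset L_x$ be the set of classes of admissible paths, and put $\Phi([\gamma])=[\gamma_y]$. By Lemmas~\ref{l:univalent} and~\ref{l:plaques}, $\Omega$ is open and $\Phi$ is a diffeomorphism onto an open set $\Omega'\subset L_y$. The final value of $r_t/\varepsilon_0$ along $\gamma$ depends only on $[\gamma]$. We call it $\rho([\gamma])$, put $\rho'=\rho\circ\Phi^{-1}$, and extend both functions by $1$.

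This is an overlap, with constants independent of $x$ and $y$. Indeed, Lemma~\ref{l:plaques} gives the comparison of the metrics, and a uniform local Lipschitz bound for $\log\rho$ on $\Omega$ and for $\log\rho'$ on $\Omega'$. If $\rho(p)\le1-\eta$, every sufficiently short prolongation of an admissible path to $p$ is admissible. So $\Omega$ and $\Omega'$ contain balls around $p$ and $\Phi(p)$ whose radius depends only on $\eta$. Therefore $\rho$ and $\rho'$ tend to $1$ at the frontiers of $\Omega$ and $\Omega'$, and their logarithms are globally Lipschitz.

\begin{lemma}\label{l:holder}
For this overlap, $\varphi\le C\rho^\theta$. Almost every path along which $\rho$ tends to $0$ ends in $A$, and along it $\rho$ decreases exponentially.
\end{lemma}

\begin{proof}
For the inequality we may suppose $\varepsilon_0\rho(p)<\delta$. Apply Theorem~\ref{t:B} at $p$, to the image of $K$ in $\Sigma_p$. Until the time $\sigma$ we have $\varepsilon_0\rho(\gamma(t))=r_t$. Since $\rho\le\rho^\theta$,
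\[ \varphi(p)\le W_p(\sigma<\infty)+\int_0^\infty\E_p\big(\rho(\gamma(t))^\theta;\ \sigma>t\big)\,dt\le C\rho(p)^\theta . \]
If $\rho(\gamma(t))\to0$, there is an integer $k$ such that $\varepsilon_0\rho(\gamma(t))<\delta$ for all $t\ge k$. For each $k$, apply \eqref{e:sup} at the point $\gamma(k)$. By Markov's inequality and the Borel--Cantelli lemma, $\rho(\gamma(t))$ decreases exponentially almost surely on the corresponding event.
\end{proof}

\subsection{Proof of the Main Theorem}
We have $\rho(x)\le2d/\varepsilon_0$ and $|p-\Phi(p)|\le\varepsilon_0\rho(p)$. The first three assertions therefore follow from Theorem~\ref{t:A} and Lemmas~\ref{l:phi} and~\ref{l:holder}.

We turn to the spectral gap, and no longer suppose (H). Let $f\in C^\theta(M)$. Interior estimates for the heat equation bound the leafwise derivatives:
\[ |\nabla D^sf|+|\nabla^2D^sf|\le b(s):=
\begin{cases}Cs^{-1+\theta/2}\|f\|_{C^\theta}&\text{if }0<s<1,\\ C\|f\|_\infty&\text{if }s\ge1.\end{cases} \]
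Let $t\ge1$ and $y\in\Sigma_x$ with $|x-y|<\delta$. Take $K=\{y\}$ in Theorem~\ref{t:B}, write $K_s=\{y_s\}$, and consider
\[ Z_s=D^{t-s}f(\gamma(s))-D^{t-s}f(y_s),\qquad s\le\min(t,\sigma). \]
The first term is a martingale. Locally, $y_s$ is the image of $\gamma(s)$ by one of the projections of Lemma~\ref{l:plaques}. By It\^o's formula and \eqref{e:laplace}, the drift of $Z_s$ is thus at most $Cr_s\,b(t-s)$ in absolute value. Hence
\begin{multline*}
|D^tf(x)-D^tf(y)|\le\|f\|_{C^\theta}\,\E_x(r_t^\theta;\ \sigma>t)+2\|f\|_\infty W_x(\sigma\le t)\\
+C\int_0^t\E_x(r_s;\ \sigma>s)\,b(t-s)\,ds .
\end{multline*}
By Theorem~\ref{t:B}, this is at most $C\big(e^{-ct}\|f\|_{C^\theta}+\|f\|_\infty\big)|x-y|^\theta$. Any two close points are joined by a step in a transversal and a step in a plaque, both bounded by a multiple of their distance. Using the bound $b(t)$ for the second step, we get
\begin{equation}\label{e:DF}
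\|D^tf\|_{C^\theta}\le Ce^{-ct}\|f\|_{C^\theta}+C\|f\|_\infty\qquad(t\ge1).
\end{equation}

Letting $t\to\infty$ shows that $\Pi$ is bounded on $C^\theta$. The operators $Q_t=D^t-\Pi$, $t\ge1$, are then uniformly bounded on $C^\theta$, and $Q_{s+t}=Q_sQ_t=D^sQ_t$. They tend to $0$ pointwise on $C^0(M)$, and the unit ball of $C^\theta$ is compact in $C^0(M)$. So their norms from $C^\theta$ to $C^0$ tend to $0$. Applying \eqref{e:DF} to $Q_tf$, we find that $Q_{2t}$ has norm less than $1/2$ on $C^\theta$ for some $t$. The semigroup property gives the exponential decay. \qed

\section{The circle at infinity}\label{s:circle}

We now work in the setting of Theorem~\ref{t:circle}. Let $G=\pi_1(M)$, and let $d$ be a $G$-invariant path metric on $\tM$ coming from a Riemannian metric. For $x\in\tM$, we write $L_x$ for the leaf through $x$. The leaves of $\tM$ are planes. Each of them separates $\tM$ and meets a transversal at most once, and the coorientation orders them linearly.

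By~\cite{Can}, the leafwise hyperbolic metric conformal to $g$ is continuous on $M$. Geodesics and angles refer to this metric. It has the same harmonic and superharmonic functions as $g$, so $\nu_x$ is the visual measure from $x$. We use the following results of Calegari~\cite{Cal} and Fenley~\cite{Fe}; the last one for uniform foliations is due to Thurston~\cite{Th}. See also the account in~\cite[\S2]{FP}.

\begin{itemize}
\item[(U1)] There are a circle $S$, on which $G$ acts by orientation preserving homeomorphisms, and equivariant homeomorphisms $\pi_L:\partial L\to S$. The image in $S$ of the endpoint of a geodesic ray depends continuously on its initial vector in the unit tangent bundle of the foliation of $\tM$. By definition, $\tau_{L,L'}=\pi_{L'}^{-1}\circ\pi_L$.
\item[(U2)] There is a $G$-invariant geodesic lamination of the disc bounded by $S$ which has a complementary region that is a finite-sided ideal polygon with infinite cyclic stabilizer.
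\item[(U3)] If $\F$ is not uniform, $C(L,L')$ is dense in $\partial L$ for all $L,L'$. If $\F$ is uniform, the action of $G$ on the line of leaves commutes with a homeomorphism $Z$ without fixed points.
\end{itemize}

\subsection{Harmonic measures on the universal circle}
For $x\in\tM$, let $m_x$ be the image of $\nu_x$ in $S$. It has full support and no atom. We compare probability measures on $S$ by
\[ \disc(m,m')=\sup\{|m(J)-m'(J)|:\ J\text{ an arc of }S\}. \]
This distance is invariant under homeomorphisms. Weak convergence to a measure without atoms implies convergence for $\disc$. By (U1), the equivariant map $x\mapsto m_x$ is therefore continuous, and it is uniformly continuous since $M$ is compact. We need a coarse converse.

\begin{lemma}\label{l:proper}
There are $\eta,R>0$ such that $\disc(m_x,m_{x'})\le\eta$ implies $d(x,x')\le R$.
\end{lemma}

\begin{proof}
Otherwise there are $x_n,x_n'$ with $\disc(m_{x_n},m_{x_n'})\to0$ and $d(x_n,x_n')\to\infty$. After extraction, there are $\alpha_n,\beta_n\in G$ such that $\alpha_nx_n\to y$ and $\beta_nx_n'\to z$. The elements $g_n=\beta_n\alpha_n^{-1}$ leave every finite set, so we may suppose them distinct. Moreover
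\[ \disc\big((g_n)_*m_y,m_z\big)\to0 . \]
Parametrize $S$ by $m_y$ at the source and by $m_z$ at the target. Then $g_n$ changes the lengths of arcs by amounts which tend to $0$ uniformly. So a subsequence converges uniformly to a homeomorphism. Along it, the nontrivial elements $k_n=g_{n+1}^{-1}g_n$ tend to the identity of $S$.

Let $P$ be the polygon given by (U2). Since $G$ is a torsion free cocompact Kleinian group, $P$ has a translate $P'$ whose stabilizer meets that of $P$ trivially. For large $n$, the interiors of $k_nP$ and $P$ intersect. Both are complementary regions of the lamination, so $k_nP=P$. Likewise $k_nP'=P'$. Hence $k_n=1$, a contradiction.
\end{proof}

\begin{lemma}\label{l:rigid}
If $m_y=m_{y'}$, then $d(L_y,L_{y'})=0$.
\end{lemma}

\begin{proof}
Suppose that $d(L_y,L_{y'})\ge\varepsilon>0$ and, say, that $L_{y'}$ is above $L_y$. Let $X$ be the set of $q\in\tM$ for which there is a point $q'$ such that
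\[ m_{q'}=m_q,\qquad L_{q'}\text{ is above }L_q,\qquad d(q,L_{q'})\ge\varepsilon . \]
It is $G$-invariant. It is also closed: by Lemma~\ref{l:proper} we have $d(q,q')\le R$, and the three conditions together pass to the limit.

The map $\tau_{L_y,L_{y'}}$ sends the visual measure from $y$ to the visual measure from $y'$. It is thus the boundary value of a hyperbolic isometry $q\mapsto q'$ from $L_y$ to $L_{y'}$, and $m_q=m_{q'}$ for all $q\in L_y$. So $X$ contains $L_y$. Since $\F$ is minimal, $X=\tM$.

We can now construct a sequence $q_0,q_1,\dots$ with $q_{k+1}=q_k'$. All the measures $m_{q_k}$ are equal, so the sequence stays within distance $R$ of $q_0$. If $l>k$, the leaf $L_{q_{k+1}}$ contains $q_l$ or separates it from $q_k$. Hence $d(q_k,q_l)\ge\varepsilon$. An infinite $\varepsilon$-separated set cannot be bounded, and the lemma is proved.
\end{proof}

\subsection{Proof of Theorem~\ref{t:C}}
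Identify $L$ and $L'$ with the upper half-plane, in such a way that $\xi=0$ and that $\tau=\tau_{L,L'}$ satisfies $\tau(0)=0$ and $\tau'(0)=1$. Let $x_n\in L$ and $x_n'\in L'$ be the points with coordinate $i/n$. The maps $s\mapsto n\tau(s/n)$ tend to the identity at every point of $\R$. So the images under them of the visual measure from $i$ converge weakly to that measure. This means that
\[ \disc(m_{x_n},m_{x_n'})\to0 . \]
By Lemma~\ref{l:proper}, the distances $d(x_n,x_n')$ are bounded. After extraction there are $\alpha_n\in G$ such that $\alpha_nx_n\to y$ and $\alpha_nx_n'\to y'$, and then $m_y=m_{y'}$.

By Lemma~\ref{l:rigid}, there are $q\in L_y$ and $q'\in L_{y'}$ with $d(q,q')<\varepsilon$. Join $y$ to $q$, and $y'$ to $q'$, by leafwise paths. For large $n$, lift these paths to the nearby leaves $\alpha_nL$ and $\alpha_nL'$, and apply $\alpha_n^{-1}$. We obtain points $q_n\in L$, at bounded leafwise distance from $x_n$, such that $d(q_n,L')<\varepsilon$. They tend to $\xi$ nontangentially. \qed

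\subsection{Proof of Theorem~\ref{t:circle}}

\subsubsection{The overlap}
Lift the transversals $\Sigma_p$ to $\tM$. Let $\Omega$ be the set of $p\in L$ such that $\Sigma_p$ meets $L'$, let $\Phi(p)$ be the unique intersection point, and put $\rho(p)=|p-\Phi(p)|/\varepsilon_0$. Each leaf meets a foliation box in at most one plaque, so $\Phi$ is injective. As in \S\ref{ss:overlap}, Lemma~\ref{l:plaques} shows that we obtain an overlap. The functions $\rho$ and $\rho'$ are comparable to $\min(1,d(\cdot,L'))$ and $\min(1,d(\cdot,L))$. In particular, exchanging the roles of the two leaves exchanges $A$ and $A'$.

We claim that there is $\varepsilon>0$ such that
\begin{equation}\label{e:far}
\varphi(p)\ge1/2\quad\Longrightarrow\quad d(p,L')>\varepsilon .
\end{equation}
If $\F$ has no invariant measure, the proof of Lemma~\ref{l:holder} applies with $K=\{\Phi(p)\}$. It gives $\varphi\le C\rho^\theta$, and \eqref{e:far} follows. If $\F$ has an invariant measure, then by minimality it has full support and no atom. The interval of leaves between $L$ and $L'$ has positive measure, while short transversals have uniformly small measure. So $d(L,L')>0$, and \eqref{e:far} holds again.

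\subsubsection{Contracting directions}
The function $p\mapsto\varphi(p)-\nu_p(\partial L\setminus A)$ is bounded, nonnegative and superharmonic. By Lemma~\ref{l:phi} it tends to $0$ along almost every Brownian path, so it is a Green potential. By Littlewood's theorem~\cite{Li}, a Green potential in the disc has radial limit $0$ almost everywhere. Together with Fatou's theorem, this shows that $\varphi$, and hence $\rho$, tends to $0$ along the ray to almost every $\xi\in A$. Such a point $\xi$ is a contracting direction.

At almost every $\xi\notin A$, the function $\nu_p(\partial L\setminus A)$ has nontangential limit $1$, and therefore so has $\varphi$. By \eqref{e:far}, every sequence tending nontangentially to $\xi$ is eventually at distance more than $\varepsilon$ from $L'$. Such a point is not a contracting direction. Thus $A=C(L,L')$ modulo null sets, and symmetrically $A'=C(L',L)$.

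\subsubsection{Singular part}
The monotone map $\tau=\tau_{L,L'}$ has a finite derivative almost everywhere. By the preceding paragraph and Theorem~\ref{t:C}, this derivative is $0$ at almost every $\xi\notin A$. The image of a set on which the derivative vanishes is null.

\subsubsection{Regular part}
By Theorem~\ref{t:A}, it remains to see that $\tau=\Phi_\infty$ almost everywhere on $A$. Let $\gamma$ be a typical Brownian path of $L$ ending at $\xi\in A$. Then $d(\gamma(t),\Phi(\gamma(t)))\to0$. By uniform continuity,
\[ \disc\big(m_{\gamma(t)},m_{\Phi(\gamma(t))}\big)\to0 . \]
If $J\subset\partial L$ is an open arc containing $\xi$, then $\nu_{\gamma(t)}(J)\to1$, and so $\nu_{\Phi(\gamma(t))}(\tau J)\to1$. Consequently, for a harmonic function $u$ on $L'$ with continuous boundary values, $u(\Phi(\gamma(t)))$ tends to $\hat u(\tau(\xi))$. Comparing with \eqref{e:ident} for a countable family of such functions separating the points of $\partial L'$, we get $\Phi_\infty(\xi)=\tau(\xi)$. \qed

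\begin{proof}[Proof of Corollary~\ref{c:types}]
By Theorem~\ref{t:circle}, $\tau_{L,L'}$ is singular if and only if $C(L,L')$ is null. If there is an invariant measure, we saw that distinct leaves are at positive distance, so this set is empty. If there is none, then
\begin{equation}\label{e:mass}
\nu_p(C(L,L'))\ge1-\varphi(p)\ge1-C\,d(p,L')^\theta ,
\end{equation}
which is positive when $L'$ passes close to $p$. This proves (1).

Suppose that $\F$ is uniform, and let $Z$ be as in (U3). Every point of $\tM$ has a neighborhood which does not meet both $L$ and $ZL$ for any leaf $L$. Since $Z$ commutes with $G$ and $M$ is compact, $d(L,ZL)$ is bounded from below. So $\tau_{L,ZL}$ is singular.

Suppose that $\F$ is not uniform, and let $J\subset\partial L$ be an open arc. By (U3) it contains a contracting direction. In particular there is no invariant measure. Along the corresponding ray, both $\nu_p(J)$ and the right side of \eqref{e:mass} tend to $1$. Hence $J\cap C(L,L')$ has positive measure. This proves (3) and completes (2).
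\end{proof}

\subsection{Examples: two non-hyperbolic manifolds}
The proof of the regular part uses only (U1), which holds for every $\R$-covered foliation with hyperbolic leaves. The singular part needs an assumption on $M$. Consider the suspension of a minimal action on the circle of the fundamental group of a closed hyperbolic surface, with the metric lifted from the base. Every leaf of $\tM$ projects isometrically onto the hyperbolic plane. All the identifications are then M\"obius maps, whether or not the leaves converge.

Consider next the weak stable foliation of the suspension of an Anosov automorphism of the $2$-torus, with an arbitrary leafwise metric. It is transversely affine and has no invariant measure. Let $a>0$ be the difference of the affine coordinates of two leaves $L,L'$ of $\tM$, and let $s(p)$ be the affine length of $\Sigma_p$. Then $\rho$ is comparable to $\min(1,a/s)$. By the contraction property of \cite[Theorem 1.1]{DK}, $s$ grows exponentially along almost every Brownian path. So $A$ has full measure, and likewise $A'$. In this example Thurston's identification preserves the whole Poisson boundary, for every metric.

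\section{Appendix: technical lemmas}

\begin{lemma}\label{l:plaques}
There are $a_0,C>0$ such that the following holds if $\varepsilon_0$ is small enough. The sets $\Sigma_x$ are $C^1$ transversals, depending continuously on $x$. For $y\in\Sigma_x\setminus\{x\}$, there is a unique smooth map $\Phi$ from the leafwise ball $B(x,a_0)$ to the plaque through $y$ such that $\Phi(x)=y$ and $\Phi(p)-p\perp T_p\F$. It is an embedding with $g/2\le\Phi^*g\le2g$, and the function $r(p)=|\Phi(p)-p|$ satisfies
\[ |\nabla\log r|\le C,\qquad |\Phi^*g-g|+|\nabla(\Phi^*g)|\le Cr . \]
\end{lemma}

\begin{proof}
By compactness we may work in a relatively compact part of one foliation box. Let $\iota(b,t)$ be the embedding in $\R^N$, where $b$ is the leafwise coordinate. Let $t,t'$ be the transverse coordinates of $x,y$. The map must have the form $\Phi(b,t)=(\beta,t')$, where $\beta=\beta(b,t,t')$ solves
\[ \big(\partial_b\iota(b,t)\big)^{T}\big(\iota(\beta,t')-\iota(b,t)\big)=0 . \]
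For $t'=t$ this has the solution $\beta=b$, at which the derivative with respect to $\beta$ is an invertible Gram matrix. By the implicit function theorem, $\beta$ is smooth in $b$, and it is $C^1$ in all the variables together with its derivatives in $b$. Letting $t'$ vary, we obtain a parametrization of $\Sigma_x$.

For fixed $t,t'$, the maps $b\mapsto\beta-b$ and $b\mapsto\iota(\beta,t')-\iota(b,t)$ have $C^2$ norm at most $C|t-t'|$. The metrics of the two plaques differ by at most $C|t-t'|$ in $C^1$ norm. Finally $r\ge|t-t'|/C$, since $\iota$ is a $C^1$ embedding. All the assertions follow.
\end{proof}

For a leafwise path $\gamma$, put $s_0=0$, and let $s_{j+1}$ be the first time after $s_j$ at which $\gamma$ leaves $B(\gamma(s_j),a_0/2)$. Given $T>0$, let $N$ be the number of indices $j\ge0$ with $s_j\le T$.

\begin{lemma}\label{l:steps}
For every $k>0$, one has $\sup_x\E_xe^{kN}<\infty$.
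\end{lemma}

\begin{proof}
Since the geometry is bounded, $W_x(s_1\le s)\to0$ as $s\to0$, uniformly in $x$. So $q(\kappa)=\sup_x\E_xe^{-\kappa s_1}$ tends to $0$ as $\kappa\to\infty$. By the strong Markov property,
\[ W_x(N>n)=W_x(s_n\le T)\le e^{\kappa T}q(\kappa)^n . \]
It suffices to choose $\kappa$ such that $q(\kappa)<e^{-k}$.
\end{proof}

\begin{thebibliography}{F-K-P}

\bibitem[Ag]{Ag} {\sc S. Agard.} Mostow rigidity on the line: a survey. In {\em Holomorphic functions and moduli II}, Math. Sci. Res. Inst. Publ. 11, Springer (1988), pp.~1--12.

\bibitem[An]{An} {\sc A. Ancona.} First eigenvalues and comparison of Green's functions for elliptic operators on manifolds or domains. {\em J. Anal. Math.} {\bf 72} (1997), pp.~45--92.

\bibitem[Cal]{Cal} {\sc D. Calegari.} The geometry of $\R$-covered foliations. {\em Geom. Topol.} {\bf 4} (2000), pp.~457--515.

\bibitem[Can]{Can} {\sc A. Candel.} Uniformization of surface laminations. {\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 26} (1993), pp.~489--516.

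\bibitem[Da]{Da} {\sc B. Dahlberg.} On the absolute continuity of elliptic measures. {\em Amer. J. Math.} {\bf 108} (1986), pp.~1119--1138.

\bibitem[D-K]{DK} {\sc B. Deroin \& V. Kleptsyn.} Random conformal dynamical systems. {\em Geom. Funct. Anal.} {\bf 17} (2007), pp.~1043--1105. Numbering as in arXiv:math/0506204.

\bibitem[F-K-P]{FKP} {\sc R. Fefferman, C. Kenig \& J. Pipher.} The theory of weights and the Dirichlet problem for elliptic equations. {\em Ann. of Math.} {\bf 134} (1991), pp.~65--124.

\bibitem[Fe]{Fe} {\sc S. Fenley.} Foliations, topology and geometry of $3$-manifolds: $\R$-covered foliations and transverse pseudo-Anosov flows. {\em Comment. Math. Helv.} {\bf 77} (2002), pp.~415--490.

\bibitem[F-P]{FP} {\sc S. Fenley \& R. Potrie.} Minimality of the action on the universal circle of uniform foliations. arXiv:2001.05522.

\bibitem[Ga]{Ga} {\sc L. Garnett.} Foliations, the ergodic theorem and Brownian motion. {\em J. Funct. Anal.} {\bf 51} (1983), pp.~285--311.

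\bibitem[Gh]{Gh} {\sc \'E. Ghys.} Flots transversalement affines et tissus feuillet\'es. {\em M\'em. Soc. Math. France} {\bf 46} (1991), pp.~123--150.

\bibitem[I-M]{IM} {\sc C. T. Ionescu Tulcea \& G. Marinescu.} Th\'eorie ergodique pour des classes d'op\'erations non compl\`etement continues. {\em Ann. of Math.} {\bf 52} (1950), pp.~140--147.

\bibitem[Kai]{Kai} {\sc V. A. Kaimanovich.} Brownian motion on foliations: entropy, invariant measures, mixing. {\em Funct. Anal. Appl.} {\bf 22} (1988), pp.~326--328.

\bibitem[Le]{Le} {\sc F. Ledrappier.} Central limit theorem in negative curvature. {\em Ann. Probab.} {\bf 23} (1995), pp.~1219--1233.

\bibitem[LP]{LP} {\sc \'E. Le Page.} Th\'eor\`emes limites pour les produits de matrices al\'eatoires. In {\em Probability measures on groups}, Lecture Notes in Math. 928, Springer (1982), pp.~258--303.

\bibitem[Li]{Li} {\sc J. E. Littlewood.} On functions subharmonic in a circle II. {\em Proc. London Math. Soc.} {\bf 28} (1928), pp.~383--394.

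\bibitem[Mo]{Mo} {\sc G. D. Mostow.} {\em Strong rigidity of locally symmetric spaces.} Ann. of Math. Studies 78, Princeton University Press (1973).

\bibitem[Th]{Th} {\sc W. Thurston.} Three-manifolds, foliations and circles, I. arXiv:math/9712268.

\end{thebibliography}

\end{document}
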